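\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem*{theoremKM}{Theorem KM}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\epsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

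\title[Rational points near manifolds]{Finding rational points near a manifold along a random tangent direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beresnevich and Datta have shown that an analytic nondegenerate manifold of dimension $d$ and codimension $m$ has $\gg\ep^mQ^{d+1}$ rational points with denominator $\asymp Q$ in its $\ep/Q$-neighbourhood, as long as $\ep\gg Q^{-3/(2m+1)}$. We give a short proof of this theorem. We look for the points in boxes of fixed volume with one distinguished tangent direction, and we treat that direction as an additional variable in the nondivergence theorem of Kleinbock and Margulis.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short proof of a recent lower bound for the number of rational points near a manifold. Let $\cM$ be a bounded analytic submanifold of $\R^n$ of dimension $d\ge1$ and codimension $m=n-d\ge1$. We assume that $\cM$ is \emph{nondegenerate}, meaning that no non-empty open piece of it lies in an affine hyperplane. For $0<\ep<1$ and $t>0$ put
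\[
N(\ep,t):=\#\Big\{(q,\bp)\in\Z^{n+1}_{\rm prim}~:~e^{t-1}\le q<e^t,\ \ \inf_{\by\in\cM}\Big\|\frac{\bp}{q}-\by\Big\|\le\frac{\ep}{e^t}\Big\},
\]
where $\|\cdot\|$ is the supremum norm and $\Z^{n+1}_{\rm prim}$ consists of the integer vectors with coprime coordinates. A comparison of volumes suggests that $N(\ep,t)$ has order $\ep^me^{t(d+1)}$, and one asks for which $\ep$ the lower bound
\begin{equation}\label{lower}
N(\ep,t)\gg\ep^me^{t(d+1)}
\end{equation}
is valid.

For planar curves, Beresnevich, Dickinson and Velani \cite{BDV} obtained the range $\ep\gg e^{-t}$. Beresnevich \cite{Ber12} reached $\ep\gg e^{-t/m}$ for all analytic nondegenerate manifolds, and $\ep\gg e^{-3t/(2n-1)}$ for analytic nondegenerate curves. Analyticity was removed from the latter result in \cite{BVVZ}. Schindler, Srivastava and Technau \cite{SST} then obtained every exponent below $3/(2n-1)$ for sufficiently smooth nondegenerate manifolds of any dimension; see \cite{BD25} for a bound under minimal smoothness. Upper bounds behave differently, as the recent papers \cite{CST,GGO} on curves show. The result that concerns us is the following.

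\begin{theorem}[Beresnevich and Datta {\cite[Theorem 1.1]{BD26}}]\label{main}
There are positive constants $c$, $C$ and $t_0$, depending only on $\cM$, such that
\[
N(\ep,t)\ge c\,\ep^me^{t(d+1)}\qquad\text{whenever }\ t\ge t_0\ \text{ and }\ Ce^{-\frac{3t}{2m+1}}\le\ep<1.
\]
\end{theorem}

The proof in \cite{BD26} has two parts. The first sharpens a measure estimate of Bernik, Kleinbock and Margulis \cite{BKM}, using dual integer multivectors, a case analysis and uniform bounds for skew gradients. The second passes to the dual lattice, discards a special part of the manifold and cuts the rest into cubes. It then counts primitive points over each cube by means of a reduced basis and an asymptotic formula for coprime pairs.

We replace the first part by the observation that independent rows of a matrix extend to a basis of its row space. For the second, we need just one primitive point in each box, and we find it in an arithmetic progression. Three standard facts are quoted: the theorem of Kleinbock and Margulis, the local goodness of analytic functions, and Mahler's compactness criterion. The first two are also used in \cite{BD26}. No result of \cite{BD26} is assumed.

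\subsection{A nondivergence estimate with a variable direction}\label{sec:setup}

After permuting the coordinates, we may assume that $\cM$ contains the image of a map $F(\bx)=(\bx,f(\bx))$. Here $\bx$ runs over an open ball $U\subset\R^d$, and $f:U\to\R^m$ is analytic with bounded second derivatives. Write $\tilde F=(1,F)$, regarded as a row vector. By nondegeneracy,
\begin{equation}\label{nondeg}
\text{if $\bv\in\R^{n+1}\setminus\{\mathbf 0\}$, then $\tilde F\cdot\bv$ does not vanish identically on any ball in $U$.}
\end{equation}

We introduce new variables $\bth=(\theta_2,\dots,\theta_d)\in\R^{d-1}$, which are absent if $d=1$, and put
\[
\bz=(\bx,\bth),\qquad D=\partial_1+\theta_2\partial_2+\dots+\theta_d\partial_d .
\]
Let $\be_0,\dots,\be_n$ be the standard basis of $\R^{n+1}$. Let $G(\bz)$ be the square matrix whose rows, numbered from $0$ to $n$, are
\[
\tilde F(\bx),\quad D\tilde F(\bx),\quad \partial_2\tilde F(\bx),\ \dots,\ \partial_d\tilde F(\bx),\quad \be_{d+1},\ \dots,\ \be_n .
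\]
It is upper triangular with ones on the diagonal. For $Q\ge1$ and $0<\psi\le1$ define
\begin{equation}\label{h}
h(\bz):=\diag\big(Q,\,L,\,\underbrace{1,\dots,1}_{d-1},\,\underbrace{\psi,\dots,\psi}_{m}\big)\,G(\bz),\qquad L:=\frac1{Q\psi^m}.
\end{equation}
Thus $\det h(\bz)=1$. The rows of $h(\bz)$ span the box in which we shall look for an integer point. Below, $\lambda_1(\Lambda)$ is the least norm of a non-zero vector of a lattice $\Lambda$, and $\mu$ is Lebesgue measure.

\begin{theorem}\label{nondiv}
There are $\delta>0$ and a ball $B$ with closure in $U\times\R^{d-1}$ such that, for all $Q\ge1$ and $0<\psi\le1$, the set
\[
\cG:=\big\{\bz\in B~:~\lambda_1\big(h(\bz)\Z^{n+1}\big)\ge\delta\big\}
\]
satisfies $\mu(\cG)\ge\frac12\mu(B)$.
\end{theorem}

\begin{remark}
The direction cannot simply be frozen. Take $F(\bx)=(x_1,x_2,x_2^2,x_2^3)$, $\theta_2=0$ and $\psi=Q^{-3/5}$. For every $\bx$, the matrix $h$ maps the group generated by $\be_0,\be_2,\be_3,\be_4$ to one of covolume $Q\psi^2=Q^{-1/5}$, so $\lambda_1\to0$ as $Q\to\infty$.
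\end{remark}

\begin{remark}
Much of the method is inherited. The scheme of finding a rational point through a lattice without short vectors, applying Taylor's formula and counting by a covering argument goes back to \cite{BDV,Ber12}. Our version is closest to \cite[\S2]{BVVZ}. Boxes of fixed volume with one distinguished \emph{coordinate} direction were used by Beresnevich, Datta and Yang \cite[\S3]{BDY}. That the weights $Q$ and $L$ together pay for $m$ factors of $\psi$ is the insight behind \cite[Proposition 3.1]{BD26}, and the determinant \eqref{wronskian} below is a component of the skew gradient of \cite{BKM}. What we add is the use of $\bth$ as a variable, which gives this insight a very short proof for boxes of fixed volume, and the treatment of primitivity in Lemma~\ref{primitive}.
\end{remark}

\section{Preliminaries}

\subsection{Notation}

Matrices act on columns in expressions such as $h\Z^{n+1}$ and $h\bv$, and on rows in expressions such as $\bxi h$. Coordinates in $\R^{n+1}$ are numbered from $0$. The norm $\|\bv_1\wedge\dots\wedge\bv_r\|$ is the largest absolute value of an $r\times r$ minor of the matrix with columns $\bv_1,\dots,\bv_r$. Balls are open and Euclidean, and $aB$ is the ball concentric with $B$ whose radius is $a$ times as large.

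\subsection{An auxiliary lemma}

Mahler's criterion \cite[Corollary 10.9]{Rag} says that for each $\delta>0$ there is a compact set $\cK\subset\SL_{n+1}(\R)$ such that every $h\in\SL_{n+1}(\R)$ with $\lambda_1(h\Z^{n+1})\ge\delta$ lies in $\cK\cdot\SL_{n+1}(\Z)$.

\begin{lemma}\label{primitive}
For each $\delta>0$ there is $A\ge1$ with the following property. If $h\in\SL_{n+1}(\R)$ and $\lambda_1(h\Z^{n+1})\ge\delta$, then some row vector $\bxi\in\R^{n+1}$ satisfies
\[
\bxi h\in\Z^{n+1}_{\rm prim},\qquad A\le\xi_0<2A,\qquad\|\bxi\|\le4A^3 .
\]
\end{lemma}

\begin{proof}
By compactness, there is $A\ge1$ such that every $g\in\cK^{-1}$ has all entries at most $A$ in absolute value, and has an entry of absolute value at least $1/A$ in column $0$.

Choose $g\in\cK^{-1}$ with $gh\in\SL_{n+1}(\Z)$. Let $\bw$ be a row of $g$ or its negative, with $w_0\ge1/A$, and let $\bw'$ be another row of $g$. Then $\bw h$ and $\bw'h$ are two members of a basis of $\Z^{n+1}$, so $(\bw'+j\bw)h$ is primitive for every $j\in\Z$. Take $\bxi=\bw'+j\bw$ with the least $j\ge0$ for which $\xi_0\ge A$. As $w_0',w_0\le A$, we have $\xi_0<2A$. Hence $jw_0<3A$, so $j<3A^2$ and $\|\bxi\|\le A+3A^3\le 4A^3$.
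\end{proof}

\subsection{The theorem of Kleinbock and Margulis}

A continuous function $\phi$ on an open set $\Omega\subset\R^l$ is \emph{$(C,\alpha)$-good} on $\Omega$ if
\[
\mu\big\{\bz\in B~:~|\phi(\bz)|<\sigma\sup\nolimits_B|\phi|\big\}\le C\sigma^\alpha\mu(B)
\]
for every ball $B\subset\Omega$ and every $\sigma>0$. If finitely many functions are $(C,\alpha)$-good, then so is the maximum of their absolute values \cite[Lemma 3.1]{KM}.

\begin{lemma}[{\cite[Corollary 3.3]{K03}}]\label{good}
Let $\mathcal F$ be a finite-dimensional space of real analytic functions on a connected open subset of $\R^l$. Each point of this set has a neighbourhood on which all members of $\mathcal F$ are $(C,\alpha)$-good, with the same $C,\alpha>0$.
\end{lemma}

\begin{theoremKM}[{\cite[Theorem 5.2]{KM}}]
Let $B\subset\R^l$ be a ball, let $h:3^{n+1}B\to\mathrm{GL}_{n+1}(\R)$ be continuous, and let $C,\alpha>0$ and $0<\rho\le1/(n+1)$. Assume that for all $1\le r\le n+1$ and all linearly independent $\bv_1,\dots,\bv_r\in\Z^{n+1}$, the function $\|h(\bz)\bv_1\wedge\dots\wedge h(\bz)\bv_r\|$
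\begin{enumerate}
\item[(i)] is $(C,\alpha)$-good on $3^{n+1}B$, and
\item[(ii)] has supremum at least $\rho$ on $B$.
\end{enumerate}
Then for $0<\delta\le\rho$,
\[
\mu\big\{\bz\in B~:~\lambda_1(h(\bz)\Z^{n+1})<\delta\big\}\le C'(\delta/\rho)^\alpha\mu(B),
\]
where $C'$ depends only on $C$, $l$ and $n$.
\end{theoremKM}

\section{Proof of Theorem~\ref{nondiv}}\label{sec:nondiv}

Apply Lemma~\ref{good} to the span of all the minors of $G$. We get $C,\alpha>0$ and a ball $B$ with $3^{n+1}B\subset U\times\R^{d-1}$ such that every function in this span is $(C,\alpha)$-good on $3^{n+1}B$. These choices do not involve $Q$ or $\psi$.

For $I\subset\{0,\dots,n\}$, let $G_I$ be the matrix formed by the rows of $G$ indexed by $I$. Let $b_I$ be the product of the corresponding entries of the diagonal matrix in \eqref{h}. If $V$ has columns $\bv_1,\dots,\bv_r$, then
\begin{equation}\label{minors}
\|h(\bz)\bv_1\wedge\dots\wedge h(\bz)\bv_r\|=\max_{\#I=r}\,b_I\,\big|\det\big(G_I(\bz)V\big)\big| .
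\end{equation}
By the Cauchy--Binet formula, each $b_I\det(G_IV)$ is a linear combination of minors of $G$. So condition (i) of Theorem~KM holds.

For condition (ii), call $I$ \emph{admissible} if $I=\{0\}$ or $I\supset\{0,1\}$. In the first case $b_I=Q$, and in the second $b_I\ge QL\psi^m=1$. Hence
\begin{equation}\label{weights}
b_I\ge1\qquad\text{for every admissible }I.
\end{equation}

\begin{lemma}\label{rows}
For every real $(n+1)\times r$ matrix $V$ of rank $r\ge1$, there are $\bz\in B$ and an admissible $I$ with $\#I=r$ such that $\det(G_I(\bz)V)\ne0$.
\end{lemma}

\begin{proof}
For $r=1$ this is \eqref{nondeg}. Let $r\ge2$, and put $P_1=\tilde F\cdot\bv_1$ and $P_2=\tilde F\cdot\bv_2$. The upper left $2\times2$ minor of $G(\bz)V$ is
\begin{equation}\label{wronskian}
P_1DP_2-P_2DP_1=\omega_1(\bx)+\sum_{i=2}^d\theta_i\,\omega_i(\bx),\qquad\omega_i:=P_1\partial_iP_2-P_2\partial_iP_1 .
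\end{equation}
Suppose that it vanishes throughout $B$. Since it is affine in $\bth$, all the $\omega_i$ vanish on the projection of $B$ to $U$. By \eqref{nondeg}, this projection contains a ball on which $P_1$ has no zero. On that ball $\partial_i(P_2/P_1)=\omega_i/P_1^2=0$ for all $i$. So $P_2/P_1$ is a constant $a$, and $\tilde F\cdot(\bv_2-a\bv_1)=0$ there. This contradicts \eqref{nondeg}.

Therefore rows $0$ and $1$ of $G(\bz)V$ are linearly independent for some $\bz\in B$. The matrix $G(\bz)V$ has rank $r$, so these two rows extend to a set of $r$ independent rows. Let $I$ be their index set.
\end{proof}

Now let
\[
\Phi(V):=\max_{\substack{I\text{ admissible}\\ \#I=r}}\ \sup_{\bz\in B}\big|\det\big(G_I(\bz)V\big)\big| .
\]
This function does not depend on $Q$ or $\psi$, and it is continuous because $G$ is bounded on $B$. The $(n+1)\times r$ matrices with orthonormal columns form a compact set, on which $\Phi$ is positive by Lemma~\ref{rows}. So there is $0<\rho\le1/(n+1)$ such that $\Phi\ge\rho$ on this set for each $r=1,\dots,n+1$.

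An integer matrix $V$ of rank $r$ can be written as $WT$, where $W$ has orthonormal columns and $T$ is square. Then $(\det T)^2=\det(V^\top V)$ is a positive integer, so $\Phi(V)=|\det T|\,\Phi(W)\ge\rho$. Together with \eqref{minors} and \eqref{weights}, this gives condition (ii). Theorem~\ref{nondiv} now follows from Theorem~KM on choosing $\delta\le\rho$ with $C'(\delta/\rho)^\alpha\le\frac12$. \qed

\section{Counting rational points}\label{sec:count}

We now prove Theorem~\ref{main}. Fix $B$ and $\delta$ as in Theorem~\ref{nondiv}, and then $A$ as in Lemma~\ref{primitive}. Implied constants will depend only on these data and on $F$. Put $Q=e^t/(2A)$, where $t$ is large, and let $\psi$ be any number with
\begin{equation}\label{range}
Q^{-\frac3{2m+1}}\le\psi\le1 .
\end{equation}
The lower bound in \eqref{range} is equivalent to $L^2\le Q\psi$. Since $m\ge1$, it also gives $1\le Q\psi$. Thus
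\begin{equation}\label{short}
L+1\le2(Q\psi)^{1/2}.
\end{equation}

\subsection{One point in each box}

Let $\bz=(\bx,\bth)\in\cG$, and apply Lemma~\ref{primitive} to $h(\bz)$. We obtain a primitive integer vector
\begin{equation}\label{point}
(q,\bp)=\bxi h(\bz)=\xi_0Q\,\tilde F(\bx)+\sum_{i=1}^du_i\,\partial_i\tilde F(\bx)+\psi\sum_{j=d+1}^n\xi_j\be_j ,
\end{equation}
where $\|\bxi\|\ll1$ and
\begin{equation}\label{u}
\bu=L\xi_1\,(1,\theta_2,\dots,\theta_d)+(0,\xi_2,\dots,\xi_d).
\end{equation}
Coordinate $0$ of \eqref{point} reads $q=\xi_0Q$, so $e^t/2\le q<e^t$. The next $d$ coordinates show that
\begin{equation}\label{y}
\by:=(p_1,\dots,p_d)/q=\bx+\bu/q .
\end{equation}
As $\bth$ is bounded, \eqref{short} and \eqref{u} give $\|\by-\bx\|\ll(\psi/Q)^{1/2}\le Q^{-1/2}$. The point $\bx$ lies in a fixed compact subset of $U$, so $\by\in U$ once $t$ exceeds some $t_0$. Dividing \eqref{point} by $q$ and using Taylor's formula, we get
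\[
\frac{\bp}q=F(\bx)+\sum_{i=1}^d(y_i-x_i)\,\partial_iF(\bx)+O\Big(\frac\psi Q\Big)=F(\by)+O\Big(\frac\psi Q\Big).
\]
In other words, $\|\bp/q-F(\by)\|\le C_0\psi e^{-t}$, with a constant $C_0\ge1$ that is independent of $t$, $\psi$ and $\bz$.

Take $C=2AC_0$. For $\ep$ as in Theorem~\ref{main}, the number $\psi=\ep/C_0$ satisfies \eqref{range}, because $3/(2m+1)\le1$. With this choice, every $\bz\in\cG$ produces a vector $(q,\bp)$ counted by $N(\ep,t)$.

\subsection{The covering argument}

Fix one such vector $(q,\bp)$; it determines $\by$. If it is produced by $(\bx,\bth)$, then by \eqref{u} and \eqref{y}
\[
\bx=\by+s_1(1,\theta_2,\dots,\theta_d)+(0,s_2,\dots,s_d),\qquad|s_1|\ll\frac LQ,\quad|s_2|,\dots,|s_d|\ll\frac1Q .
\]
For each $\bth$, this confines $\bx$ to a parallelepiped of volume $\ll LQ^{-d}$. Since $\bth$ ranges over a bounded set, Fubini's theorem shows that all the $\bz$ producing $(q,\bp)$ lie in a set of measure $\ll LQ^{-d}$. These sets cover $\cG$, so by Theorem~\ref{nondiv}
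\[
\tfrac12\mu(B)\le\mu(\cG)\ll N(\ep,t)\,LQ^{-d}=\frac{N(\ep,t)}{\psi^mQ^{d+1}} .
\]
Hence $N(\ep,t)\gg\psi^mQ^{d+1}\gg\ep^me^{t(d+1)}$, and Theorem~\ref{main} is proved. \qed

\section{Further remarks}

Using several variable directions, the same argument recovers the refinement of Theorem~\ref{main} given in \cite[\S5]{BD26}. Let $0\le k\le d-1$ and $s=k+1$. For $J\subset\{1,\dots,d\}$ with $\#J=s$, let $E_J(\bx)$ be the matrix with rows $\tilde F(\bx)$ and $\partial_i\tilde F(\bx)$, $i\in J$. In the terminology of \cite{BD26}, $F$ is \emph{$k$-high nondegenerate} at a point if the following holds on every ball in some neighbourhood of that point: for each real $(n+1)\times(s+1)$ matrix $V'$ of rank $s+1$, at least one of the functions $\det(E_JV')$ is not identically zero.

\begin{theorem}[{\cite[Theorem 5.1]{BD26}}]
If the map $F$ of \S\ref{sec:setup} is $k$-high nondegenerate at some point, then Theorem~\ref{main} holds with $\frac{3}{2m+1}$ replaced by $\frac{k+3}{2m+k+1}$.
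\end{theorem}

\begin{proof}
Shrink $U$ to a ball inside the neighbourhood in the definition. Let $\bth=(\theta_{ij})_{1\le i\le s<j\le d}$ be a matrix of variables, and put $D_i=\partial_i+\sum_{j>s}\theta_{ij}\partial_j$. Replace rows $1,\dots,s$ of $G$ by $D_1\tilde F,\dots,D_s\tilde F$, and give each of them the weight $L=(Q\psi^m)^{-1/s}$ in \eqref{h}. Again $\det h=1$. Write $S=\{0,\dots,s\}$, and call $I$ admissible if $0\in I\subset S$ or $I\supset S$. Then $b_I\ge\min\{Q,QL^s\}\ge1$ in the first case and $b_I\ge QL^s\psi^m=1$ in the second, so \eqref{weights} holds.

We check Lemma~\ref{rows}. For $V'$ as above,
\[
\det\big(G_S(\bz)V'\big)=\sum_J\pi_J(\bth)\det\big(E_J(\bx)V'\big),
\]
where the $\pi_J$ are the maximal minors of the $s\times d$ matrix $(\mathrm I_s\,|\,\bth)$. Up to sign, these are $1$ and the distinct minors of $\bth$. No two of them share a monomial, so they are linearly independent. Hence $\det(G_SV')$ is not identically zero on $B$. If $r>s$, let $V'$ consist of the first $s+1$ columns of $V$. At a point where $\det(G_SV')\ne0$, extend the rows of $GV$ indexed by $S$ to $r$ independent rows. If $r\le s$, form $V'$ by adding columns to $V$. By analyticity and \eqref{nondeg}, at some point of $B$ both $\det(G_SV')$ and $\tilde F\cdot\bv_1$ are non-zero. There the rows of $G_SV$ span $\R^r$, and we can select a basis from them that includes row $0$.

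The rest of \S\ref{sec:nondiv} is unchanged. In \S\ref{sec:count}, formula \eqref{u} becomes
\[
\bu=L(\xi_1,\dots,\xi_s)(\mathrm I_s\,|\,\bth)+(0,\dots,0,\xi_{s+1},\dots,\xi_d),
\]
so the parallelepiped has volume $\ll L^sQ^{-d}=(\psi^mQ^{d+1})^{-1}$, as before. Finally, $L^2\le Q\psi$ is now equivalent to $\psi\ge Q^{-(s+2)/(2m+s)}$. Since $(s+2)/(2m+s)\le1$, this condition gives \eqref{short}, and the proof ends in the same way.
\end{proof}

\end{document}
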